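\documentclass[10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}

\begin{document}
\title{The Existence of Twisted Symplectic $b^k$-Forms on Six-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hypersurface algebroid of order $k$ is a bundle that is locally a $b^k$-tangent bundle, but may have holonomy along its hypersurface. For every odd $k\geq 3$, we prove that a closed oriented six-manifold with positive second Betti number carries a symplectic form on such a bundle if and only if it is almost complex. The fundamental group and the cup product are arbitrary, and the manifold is not stabilized. Each of these manifolds therefore has a Poisson structure that is symplectic off a connected smooth hypersurface and has the local form $y^3\partial_y\wedge\partial_x+\partial_{p_1}\wedge\partial_{q_1}+\partial_{p_2}\wedge\partial_{q_2}$ along it.
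\end{abstract}

\maketitle

\section{Introduction}

Radko \cite{radko} classified the Poisson structures on a compact oriented surface that vanish transversally. Guillemin, Miranda and Pires \cite{gmp} treated their higher dimensional analogues as symplectic forms on Melrose's $b$-tangent bundle, and Scott \cite{scott} constructed the {\it $b^k$-tangent bundle} to allow a pole of order $k$ along a hypersurface $Z$. The dual Poisson structures have the local form
\begin{equation}\label{normalform}
y^k\partial_y\wedge\partial_x+\sum_{i=1}^{n-1}\partial_{p_i}\wedge\partial_{q_i}.
\end{equation}
Scott's bundle is specified by one jet of a defining function along all of $Z$. Bischoff, del Pino and Witte \cite{bpw}, and independently Francis \cite{francis}, found that a bundle which is only locally of this kind can have holonomy. These bundles are called {\it hypersurface algebroids}, and their symplectic forms are studied in \cite{bpw} and \cite{bw}.

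The basic global question is which closed manifolds carry such forms. If $k=1$, $Z\neq\emptyset$, and $M^{2n}$ is closed and oriented, there must be classes $a,b\in H^2(M;\R)$ with $a^{n-1}b\neq0$ and $b^2=0$ (\cite{mo}, \cite{cavalcanti}). The same argument applies to Scott's forms, and for even $k$ these even force $M$ to be symplectic \cite{gmw}. There are general existence theorems for open manifolds \cite{fmm}, and for simply connected four-manifolds after a connected sum with $S^2\times S^2$ \cite{cavalcanti}. Other singularities are known to be more flexible. Folded symplectic forms exist on all stably almost complex manifolds of even dimension (\cite{cannas}, \cite{breen}), but they are not dual to Poisson structures, and the generically symplectic Poisson structures of \cite{cm} vanish to infinite order. In this paper we prove the following (Theorem \ref{main}).

\medskip
\noindent{\it Let $k\geq3$ be odd, and let $M$ be a closed connected oriented six-manifold with $b_2(M)>0$. Then $M$ has a symplectic form on a hypersurface algebroid of order $k$, with $Z$ nonempty and connected, if and only if $M$ is almost complex.}
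\medskip

The obstructions above show that this is false for $k=1$, and false without holonomy. We do not settle the case $b_2=0$, which includes $S^6$, nor the cases of even $k$ or higher dimension.

In Section 2 we define {\it twisted $b^k$-manifolds}, the hypersurface algebroids with linear holonomy, and reduce the problem to cutting $M$ into two symplectic pieces along a suitable hypersurface. In Section 3 we use the convex hypersurfaces of Honda and Huang \cite{hh} and the open books of Giroux and Mohsen \cite{giroux} to do so outside a region $\partial P\times D^3$, where $P$ is a symplectic four-manifold. This follows the four-dimensional constructions of Etnyre and Fuller \cite{ef} and Baykur \cite{baykur}. Etnyre and Fuller remove the corresponding region by surgery; our task is to fill it without changing $M$.

In Section 4 we fill the region $S^1\times D^3$. The holonomy enters here, through the lantern relation. Taking flat bundles over this model fills $\partial P\times D^3$ whenever $\partial P$ is fibered by closed symplectic surfaces.

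In Section 5, which is the main step, we enlarge $P$ so that its boundary is fibered in this way. Eliashberg \cite{el04} showed that such enlargements exist, and Mitsumatsu \cite{mitsumatsu} used a page of this kind to construct a symplectic foliation of $S^5$. We need an enlargement in which all of the added topology is cancelled, up to simple homotopy, by embedded Lagrangian spheres. We obtain it from a theorem of Calderon and Salter \cite{cs} on framed mapping class groups.

In Section 6 we combine these results with the $s$-cobordism theorem. Two technical proofs are postponed to Section 7.

\section{Preliminaries}

\subsection{Notation}
We write $D$ for a disk with area form $dr\wedge dt$, where $t\in\R/\Z$ is the angle, and $S^2$ for the double of $D$. A {\it curve} on a surface is a simple closed curve, and $\tau_c$ is the right-handed Dehn twist about $c$. A {\it chain} of curves is a sequence in which neighbors meet once and the others are disjoint. A {\it tripod} is a tree with three legs.

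\subsection{Definitions}

\begin{definition}
A {\bf twisted $b^k$-manifold} is a manifold with a closed hypersurface $Z$ and local defining functions $y_i$ whose domains cover $Z$, such that the $(k-1)$-jets of $y_i$ and $y_j$ along $Z$ differ by a locally constant factor. A {\bf symplectic $b^k$-form} on it is a symplectic form on the complement of $Z$ that extends to a nondegenerate form on the bundle of vector fields $v$ with $v(y_i)\in(y_i^k)$.
\end{definition}

This bundle is a hypersurface algebroid of order $k$. When all the factors equal $1$, it is the bundle of \cite{scott}.

\begin{definition}
A {\bf twisted cosymplectic structure} on $Z^{2n-1}$ consists of a closed $1$-form $\alpha$ with values in a flat oriented real line bundle and a closed $2$-form $\beta$, such that $\alpha\wedge\beta^{n-1}$ vanishes nowhere.
\end{definition}

\begin{proposition}\label{gluing}
Let $X_\pm$ be compact symplectic manifolds with the same boundary $Z$, and let $(\alpha,\beta)$ be a twisted cosymplectic structure on $Z$. Suppose both symplectic forms restrict to $\beta$, and $\alpha\wedge\beta^{n-1}$ is positive for both boundary orientations. Then for every odd $k\geq3$, the manifold $X_+\cup_ZX_-$ has a twisted $b^k$ structure along $Z$ with a symplectic $b^k$-form.
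\end{proposition}
\begin{proof}
Trivialize the line bundle by a positive smooth section. Then locally $\alpha=g_i\,dx_i$, with $g_i>0$ and $g_i/g_j$ locally constant. Because $\alpha\wedge d\alpha=0$, the form $\omega=\beta+d(p\alpha)$ on $Z\times\R$ satisfies $\omega^n=n\,dp\wedge\alpha\wedge\beta^{n-1}$, so it is symplectic. By the coisotropic neighborhood theorem, its restriction to $-\delta<p\leq0$ is a boundary collar of both $X_+$ and $X_-$.

Insert $Z\times[-1,1]$ between the two pieces, with coordinate $y$, and set $p=y^{1-k}-1$. This matches the collars at both ends because $k-1$ is even. The functions $y_i=g_i^{-1/(k-1)}y$ define a twisted $b^k$ structure, and
\[
\omega=(1-k)\frac{dy_i}{y_i^k}\wedge dx_i+(\beta-d\alpha).
\]
This is nondegenerate along $Z$, since $dx_i\wedge(\beta-d\alpha)^{n-1}=dx_i\wedge\beta^{n-1}\neq0$.
\end{proof}

\subsection{Lefschetz Fibrations}\label{pieces}
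We build fibrations with a compact symplectic fiber $F$ from two kinds of {\bf pieces} (see \cite[Section 1]{seidel}). Each is a fibration over a disk with a closed, fiberwise symplectic $2$-form whose connection is flat near the boundary circle.
\begin{itemize}
\item For a Lagrangian sphere $c\subset F$, there is a piece with one critical point, vanishing cycle $c$ and holonomy $\tau_c$. It is a product outside a neighborhood of $c$.
\item For a Hamiltonian diffeomorphism $h$, there is a piece with no critical points and holonomy $h$. It is a product over any open subset of $F$ on which the Hamiltonians are constant.
\end{itemize}
Adding a large $2$-form from the base makes a piece symplectic without changing its parallel transport. We {\it append} a piece to a fibration by a boundary connected sum of the bases. If two vanishing paths meet only at their initial point and have the same vanishing cycle, then their thimbles form an embedded Lagrangian sphere, called a {\it matching sphere}.

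\section{Folded Books}

\begin{definition}
Let $P$ be a compact connected symplectic manifold with boundary. A {\bf folded book} with {\bf page} $P$ is a pair of compact symplectic manifolds with corners $X_\pm$ such that
\begin{itemize}
\item both have boundary $Z\cup(\partial P\times D)$, and near $\partial P\times D$ both are the symplectic product of a collar of $\partial P$ with $D$;
\item both forms restrict to the same form $\beta$ on $Z$, and $t$ extends to a fibration $Z\to\R/\Z$ whose fibers are symplectic, the fiber over $0$ being $P$.
\end{itemize}
Its {\bf monodromy} is the return map of $\ker\beta$. The manifold $X_+\cup_ZX_-$ has boundary $\partial P\times S^2$, and the {\bf closure} of the book is its union with $\partial P\times D^3$.
\end{definition}

A {\bf Weinstein splitting} of a closed manifold is a decomposition into two Weinstein domains glued by a contactomorphism of their boundaries.

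\begin{lemma}\label{book}
Let $M=X_+\cup_YX_-$ be a Weinstein splitting, and suppose $Y$ is supported by an open book with Liouville page $(P,\lambda)$ and connected binding. Then $M$ is the closure of a folded book with page $P$.
\end{lemma}
\begin{proof}
We may take the monodromy to be exact. Its mapping torus $Z$ then has a fiberwise Liouville form $\hat\lambda$, equal to $\lambda$ near $\partial Z$ and near $t=0$. Let $D=\{r\leq R\}$, and consider $\hat\lambda+r\,dt$ on the union of $Z\times(R-1,R]$ and $(\textrm{collar of }\partial P)\times D$. For large $R$ its Liouville field points outward along both faces, and the rounded boundary is the contact manifold $Y$. After rescaling $X_\pm$ and adding part of the symplectization of $Y$, this union is a boundary collar of both $X_\pm$.
\end{proof}

We use two operations on folded books.
\begin{itemize}
\item If $P$ is a domain in a compact symplectic manifold $P'$, we {\bf enlarge} the page by gluing $\overline{P'\backslash P}\times D$ to both $X_\pm$. Each handle of $(P',P)$ contributes a handle of the same index.
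\item Near $Z$ both symplectic forms are $\beta+dr\wedge dt$, so we can {\bf append} the same piece, trivial near $\partial P$, to both $X_\pm$. This composes the monodromy with the holonomy of the piece. A Lefschetz piece attaches a handle along its vanishing cycle.
\end{itemize}
A sequence of these operations attaches the same cobordism $C$ to $X_+$ and $X_-$. It therefore changes the closure by inserting the double of $C$.

\begin{proposition}\label{sixbook}
Let $M$ be a closed connected almost complex six-manifold. Then $M$ is the closure of a folded book whose page $P_0$ is the total space of an exact Lefschetz fibration over the disk, with corners rounded. The inclusion $P_0\to M$ is $2$-connected, and $c_1(M)$ restricts to $c_1(P_0)$.
\end{proposition}
\begin{proof}
By Gromov's theorem for open manifolds \cite{gromov}, $M\times\R$ has a contact structure $\xi$ with $c_1(\xi)=c_1(M)$. Every closed cooriented hypersurface in a contact manifold can be made Weinstein convex by a $C^0$-small isotopy (\cite{hh}, \cite{ep}). As observed in \cite{breen}, this gives a Weinstein splitting $M=X_+\cup_YX_-$. Here $TX_\pm\cong\xi|_{X_\pm}$, and $Y$ is connected because connected six-dimensional Weinstein domains have connected boundary.

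Every closed contact manifold is supported by an open book with Weinstein pages (\cite{giroux}, \cite{hh}), and every Weinstein domain is deformation equivalent to the total space of a Lefschetz fibration \cite{gp}. Such a deformation of the page does not change the contact manifold, so Lemma \ref{book} gives the book. Finally, $Y$ is obtained from $P_0\times I$, and $M$ from $Y\times I$, by attaching handles of index at least $3$.
\end{proof}

\section{A Model on $S^1\times D^3$}

On a folded book, $(dt,\beta)$ satisfies the hypotheses of Proposition \ref{gluing} except that $Z$ has boundary. In this section we construct a four-dimensional model that closes up such a boundary. Its holonomy will be carried by loops that are essential in the hypersurface but trivial in the ambient manifold.

\begin{lemma}\label{sphere}
There is a Weinstein splitting $S^4=X_+\cup_YX_-$ with $b_1(Y)>0$.
\end{lemma}

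We prove this in Section \ref{technical}.

\begin{proposition}\label{model}
There are compact symplectic four-manifolds with corners $W_\pm$, both with boundary $V\cup(S^1\times D)$ and with $V$ connected, such that
\begin{enumerate}
\item near $S^1\times D$ both are the symplectic product of an annulus with $D$;
\item both forms restrict to the same form $\beta$ on $V$, and there is a twisted cosymplectic structure $(\alpha,\beta)$ on $V$ with $\alpha=dt$ near $\partial V$;
\item $W_+\cup_VW_-$ is diffeomorphic to $S^1\times D^3$ relative to the boundary.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemmas \ref{book} and \ref{sphere}, $S^4$ is the closure of a folded book whose page $F_0$ has connected boundary and whose monodromy $\phi$ fixes a primitive class $\theta\in H^1(F_0;\Z)$. Write $F_0=G\natural F_1$, where $G$ is a one-holed torus and $\theta|_{F_1}=0$. Choose a small disk $U\subset F_1$ in the product collar, joined to $\partial F_0$ by a short arc in $F_1$. This arc determines a $3$-ball, disjoint from $G$, bounded by the core of $U\times S^2$. So the complement $N$ of $U\times S^2$ in $S^4$ is $S^1\times D^3$, and $G\to N$ is nullhomotopic.

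{\it The page.} Take a disk with three holes bounded by $e_1,e_2,e_3$, and a curve $e_0$ parallel to its outer boundary. Join the holes by a tripod, and let $c_{ij}$ be the curve surrounding the holes $i,j$ and the legs $i,j$. Glue to the three holes a pair of pants in which a disk has been replaced by $F_1$, and call the result $F$.

Complete the tripod to a graph $\Gamma$ by a second tripod in the pair of pants, choosing the cyclic order of its legs so that a neighborhood of $\Gamma$ is a one-holed torus. Join $F_1$ to the center of the second tripod by an arc arriving between legs $1$ and $2$. We identify a thin neighborhood of $\Gamma$, this arc, and $F_1$ with $F_0$, in such a way that $G$ is the neighborhood of $\Gamma$ and $\theta$ counts intersections with $e_3$. By the lantern relation, the product of $\tau_{c_{13}}$ and $\tau_{c_{23}}$ in a suitable order is isotopic in $F\backslash U$ to
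\[
\Psi=\tau_{e_0}\tau_{e_1}\tau_{e_2}\tau_{e_3}\tau_{c_{12}}^{-1}.
\]

{\it Two $1$-forms.} Disjoint annuli around these five curves cut $F$ into an outer annulus $Q_0$ and three regions $Q_1,Q_2,Q_3$. Let $L$ be the flat line bundle on $F$ that is trivialized off $e_3$, with values doubling as one crosses $e_3$ from $Q_3$ to $Q_1$. Set $f_0=g_0=0$ and consider the following table.
\[
\begin{array}{c|c|cc|cc}
 & \textrm{boundary} & f_i & \textrm{periods of }\eta & g_i & \textrm{periods of }\lambda\\ \hline
Q_1 & e_0,\ e_3,\ c_{12} & 2 & 2,\ -4,\ 2 & 3 & 3,\ 3,\ -5\\
Q_2 & e_1,\ e_2,\ c_{12} & 4 & 1,\ 1,\ -2 & -2 & -2,\ -2,\ 5\\
Q_3 & e_1,\ e_2,\ e_3 & 3 & -1,\ -1,\ 2 & 0 & 2,\ 2,\ -3
\end{array}
\]
Suppose a curve lies between $Q_i$ and $Q_j$ and has exponent $\sigma=\pm1$ in $\Psi$. Its two entries in row $i$ are then
\[
a=\sigma(f_i-f_j)\qquad\textrm{and}\qquad\ell=\sigma(g_i-g_j),
\]
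where $f_j$ is a flat section of $L$, read in the trivialization over $Q_i$. In each row the numbers $a$ sum to $0$ and the numbers $\ell$ sum to $1$. (These linear conditions are of the type used for graph manifolds in \cite{bs}.)

On the annulus around such a curve, take oriented coordinates $(x,s)\in\R/\Z\times[-1,1]$ with $Q_i$ on the side $s=1$. Let $\Psi(x,s)=(x+\sigma\chi(s),s)$, where $\chi$ increases from $0$ to $1$ and $\chi'$ is even with compact support. Put
\[
\lambda=(\ell-\delta s)\,dx\qquad\textrm{and}\qquad\eta=a\,m(x)\,dx.
\]
Here $\delta>0$ is small, and $m\geq0$ has integral $1$ and vanishes where $F_0$ crosses the annulus. For $e_0$ take $m=1$, and use the same formulas on $Q_0$.

The row sums show that $\lambda$ extends over $F$ with $d\lambda>0$. Since each $Q_i\backslash F_0$ is connected, they also show that $\eta$ extends to a closed $L$-valued form vanishing on $F_0$. The integral of $\Psi^*\lambda-\lambda$ across the annulus is $g_i-g_j$, so $\Psi^*\lambda-\lambda$ is exact. Likewise $\Psi^*\eta=\eta+df$, where $f=f_i$ on $Q_i$ and
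\[
f=f_j+a\int_x^{x+\sigma\chi(s)}m
\]
on the annulus. This lies between $f_j$ and $f_i$. So $f>0$ except on a collar of $\partial F$, where $f=0$.

{\it The book.} Rescale $\lambda$ and apply Moser's theorem, fixing the center of $U$ and shrinking $U$, so that the inclusion $F_0\subset F$ is symplectic. Enlarge the page to $F$. The curves $c_{13},c_{23}$ are nonseparating in $F\backslash U$, so we can isotope them there to be exact; append the corresponding pieces. The product of the two twists and $\Psi$ are exact symplectomorphisms that are isotopic in $F\backslash U$. They therefore differ by an isotopy whose Hamiltonians vanish near $\partial F$ and are constant near $U$. After appending one more piece, the monodromy is $\Phi=\phi\circ\Psi$. Both $X_\pm$ still contain a symplectic product $U\times D$, with disks of equal area.

{\it The form $\alpha$.} Write $Z=F\times\R/(z,t+1)\sim(\Phi z,t)$, so that $\partial_t$ spans $\ker\beta$. Because $\phi$ fixes $\theta$, the map $\Phi$ lifts to $L$, as the identity near $\partial F$ and $U$. Because $\eta$ vanishes on $F_0$, we have $\Phi^*\eta=\eta+df$. Choose $b:\R\to[0,1]$ increasing from $0$ to $1$, with $b'$ compactly supported and $\sum_jb'(t-j)=1$. Set
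\[
u=\sum_{j\geq0}b(t-j)\,(\Phi^j)^*f+\sum_{j<0}\big(b(t-j)-1\big)(\Phi^j)^*f.
\]
The map $(z,t)\mapsto(\Phi z,t-1)$ pulls $u$ back to $u-f$, so $\alpha=\eta+du$ descends to $Z$. Near $U$ it equals $3\,dt$. It satisfies $\alpha(\partial_t)>0$ except on the collar $\{f=0\}$, where $\alpha=2\,dx$.

Over $Q_0$ and the annulus around $e_0$ we have $\alpha(\partial_x)=2$, and the symplectic form is $\delta'\,dx\wedge ds+dr\wedge dt$ with $\delta'>0$. Round the corner of $X_\pm$ within this region along a monotone curve in the $(s,r)$-plane, in such a way that $r$ strictly decreases outward on $\{f=0\}$. This tilts $\ker\beta$ from $\partial_t$ towards $+\partial_x$. Extend $\alpha$ by $2\,dx$ over the rest of $\partial F\times D$. It is now positive on $\ker\beta$ everywhere. Removing the interior of $U\times D$ from $X_\pm$ and dividing $\alpha$ by $3$ gives $W_\pm$ satisfying (1) and (2).

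{\it The diffeomorphism type.} Up to a collar, $F$ is $F_0$ with two bands attached along $e_2$ and $e_3$. So $W_+\cup_VW_-$ is the upper boundary of $N\times I$ with two $1$-handles, and with $2$-handles along $c_{23}$ and $c_{13}$. Let $h_i$ be the loop $e_i$, based using leg $i$. Up to conjugacy and inversion, $c_{ij}=h_ih_j$.

Homotopic circles in a four-manifold are isotopic, so the handle along $c_{23}$ cancels the $1$-handle $h_2$. Since $\Gamma$ is nullhomotopic in $N$, the disk $Q_3\backslash F_0$ then shows that $h_1=[\partial F_1]^{\pm1}\in\pi_1(N)$. So the handle along $c_{13}$ cancels $h_3$, which proves (3).
\end{proof}

\section{Pages with Fibered Boundary}

Let $\Sigma_0$ be a compact connected oriented surface with boundary, let $c_1,\dots,c_l$ be homologically nontrivial curves on it, and let $E$ be $\Sigma_0$ with a $2$-cell attached along each $c_i$. Fix a closed connected oriented triangulated surface $S$ with $v$ vertices and $e$ edges, and a map $S\to E$.

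A framing of a surface gives each oriented curve $c$ a winding number $w(c)$. If $S$ represents the cellular cycle $[S]=\sum n_ic_i$, then $w(S)=\sum n_iw(c_i)$ does not depend on the framing of $\Sigma_0$. Up to sign, it is the value on $S$ of the first Chern class of the Lefschetz fibration with vanishing cycles $c_i$.

For a set $\mathcal C$ of curves on a surface, let $\V$ be the set of isotopy classes of their images under the group generated by the twists $\tau_c$, $c\in\mathcal C$.

\begin{theorem}\label{curves}
Suppose $w(S)>11(e+4v)$. Then there are closed surfaces $B\supset\Sigma_0$ of arbitrarily large genus, with $B\backslash\Sigma_0$ connected, for which the following holds. On the complement $\Sigma\supset\Sigma_0$ of some disks in $B$ there is a finite set $\mathcal C$, consisting of the $c_i$ and further nonseparating curves, such that
\begin{enumerate}
\item the inclusion of $E$ into $\Sigma$ with $2$-cells attached along $\mathcal C$ is a simple homotopy equivalence;
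\item each component of $\partial\Sigma$ cobounds a pair of pants with two nonseparating curves in $\V$.
\end{enumerate}
\end{theorem}

We prove this in the next two subsections, and then make it symplectic.

\subsection{Blocks and Full Subsurfaces}

A curve on a framed surface is {\bf admissible} if it is nonseparating and has winding number $0$.

\begin{definition}
A {\bf block} of genus $h\geq5$ is a regular neighborhood of a chain $a_1,\dots,a_{2h-1}$ together with a curve $a_0$ that meets $a_3$ once and misses the rest. It has one boundary component, and we frame it so that every $a_i$ is admissible.
\end{definition}

The curves of a block form a tree containing the Dynkin diagram $E_6$. The next statement is therefore a case of \cite[Theorem B]{cs}, combined with the framed change-of-coordinates principle of the same paper.

\begin{theorem}[Calderon--Salter]\label{CS}
Suppose a framed surface $R$ is built from a block by successively adding neighborhoods of admissible curves, each meeting the previous subsurface in a single arc. Then the twists about these curves and the $a_i$ generate the framed mapping class group of $R$, which acts transitively on admissible curves.
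\end{theorem}

\begin{remark}\label{arcs}
Suppose a connected framed surface contains a chain of four admissible curves. A boundary component $y$ of a neighborhood of the first three cobounds a pair of pants with the first and third, and meets the fourth once. So $y$ is nonseparating and $w(y)=\pm1$. Any two boundary points are joined by a simple arc meeting $y$ once, and powers of $\tau_y$ change the winding number of this arc by an arbitrary integer.
\end{remark}

Call a connected subsurface $R\subset\Sigma$, with a framing of its own, {\bf full} if it contains a block and all of its admissible curves lie in $\V$.

\begin{lemma}\label{union}
Let $R$ be full.
\begin{enumerate}
\item If $c\in\V$ meets $R$ in a single nonseparating arc, then a neighborhood of $R\cup c$ is full for the extension of the framing that makes $c$ admissible.
\item Suppose $R'$ is full, the two framings are restrictions of one framing, and $R\cup R'$ is obtained from $R$ by attaching bands in $R'$. If $R\cap R'$ is connected and contains a chain of four admissible curves, then $R\cup R'$ is full.
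\end{enumerate}
\end{lemma}
\begin{proof}
The surface $R$ is obtained from its block by attaching bands. By Remark \ref{arcs}, the core of each band closes up, through the previous subsurface, to an admissible curve of $R$. So $R$ is built as in Theorem \ref{CS} from curves in $\V$, and (1) follows. For (2), close up the cores of the further bands in the same way inside $R'$.
\end{proof}

\subsection{Diagrams}

\begin{definition}
A {\bf diagram} is a union of $\Sigma_0$ and a graph, obtained from $\Sigma_0$ by finitely many of the following moves.
\begin{itemize}
\item Add a vertex, and an edge joining it to an old vertex or to an unused point of $\partial\Sigma_0$.
\item Add an edge between two distinct vertices, and choose an embedded loop containing it. This loop is called a {\bf relator}.
\end{itemize}
\end{definition}

Loops are oriented, and are taken up to isotopy within $\Sigma_0$. A {\it $2$-chain} is an integer combination of the relators and the $c_i$; its boundary lies in the first homology of the diagram. By considering the newest edge, one sees that a $2$-cycle involves no relators.

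\begin{definition}
The {\bf good} loops, each equipped with a $2$-chain that it bounds, are generated by reversal of orientation and the following rules.
\begin{itemize}
\item A relator $\gamma$ is good, with $2$-chain $\gamma$. If it meets $c_i$ once, then $\tau_{c_i}\gamma$ is good, with $2$-chain $\gamma\pm c_i$.
\item ({\it Sum rule}) Suppose two good loops intersect in a single path, which contains an edge and which they traverse in opposite directions. Then the third loop in their union is good, and the $2$-chains add.
\end{itemize}
\end{definition}

\begin{lemma}\label{surface}
There is a constant $C_0$ with the following property. For every $m\geq1$ there is a diagram with at most $C_0+m(e+4v)$ edges, and a family of good loops $K$ with $2$-chains $z_K$, such that attaching oriented disks along the loops $K$ gives a closed oriented surface $B_0\supset\Sigma_0$. Moreover, $B_0\backslash\Sigma_0$ is connected and $\sum z_K=m[S]$.
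\end{lemma}

We prove this in Section \ref{technical}. What matters is that the coefficient of $m$ depends only on $S$, and not on $\Sigma_0$ or the curves $c_i$.

\begin{proof}[Proof of Theorem \ref{curves}]
Thicken the diagram of Lemma \ref{surface} inside $B_0$, and replace the band around each edge by a block of genus $5$. Call the result $\Sigma$, and cap off its boundary to obtain $B$. Each edge contributes at most $11$ to $-\chi(B)$, so
\[
-\chi(B)\leq C_1+11m(e+4v)
\]
with $C_1$ independent of $m$. For all large even $m$, we can therefore raise the genus of one block to arrange that
\begin{equation}\label{count}
-\chi(B)=m\,w(S).
\end{equation}
Fix a framing of $\Sigma$ extending those of the blocks.

In each block choose an arc joining its two ends that meets $a_9$ once and misses $a_6,a_7,a_8$. By Remark \ref{arcs}, applied to the chain $a_1,\dots,a_4$, its winding number can be changed by any integer. These arcs turn each embedded loop $\gamma$ of the diagram into a curve $\hat\gamma\subset\Sigma$. We define $w$ on $2$-chains linearly, using $w(c_i)$ and the numbers $w(\hat\gamma)$ for relators $\gamma$.

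Let $\mathcal C$ consist of the $c_i$, the curves $a_j$ of all the blocks, and the curves $\hat\gamma$ of the relators. A block together with its $2$-cells is collapsible, and the diagram together with its $2$-cells collapses to $E$. This proves (1).

For a loop $\gamma$, let $\Sigma(\gamma)$ be the union of a neighborhood of $\hat\gamma$ and the blocks along $\gamma$. Collapsing the blocks gives each curve $c\subset\Sigma(\gamma)$ a degree around $\gamma$. We claim that if $\gamma$ is good with $2$-chain $z$, then $\Sigma(\gamma)$ is full for the framing with winding numbers
\[
w(c)-w(z)\deg(c).
\]
For the loops of the first rule, $\hat\gamma\in\V$ and $w(\hat\gamma)=w(z)$. Start with one block along $\gamma$, which is full by Theorem \ref{CS}, and add $\hat\gamma$ by Lemma \ref{union}(1). In each other block along $\gamma$, add $a_9,a_8,a_7,a_6$ in the same way, and then the rest of the block by Lemma \ref{union}(2). For the sum rule, $\Sigma(\gamma_1)\cap\Sigma(\gamma_2)$ is connected and contains a block, and the two framings agree there. So $\Sigma(\gamma_1)\cup\Sigma(\gamma_2)$ is full, and hence so is the subsurface belonging to the third loop. This proves the claim.

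Let $\partial_K$ be the component of $\partial\Sigma$ corresponding to $K$, oriented as the boundary of its cap, and define
\[
d(K)=w(\partial_K)-1-w(z_K).
\]
The Poincar\'e--Hopf theorem gives $\sum(w(\partial_K)-1)=-\chi(B)$, so $\sum d(K)=0$ by Equation \ref{count}. Now change by one the winding number of the arc chosen in one block. Because $z_K$ has boundary $K$, this transfers one unit of $d$ between the two faces adjacent to that edge. Since $B_0\backslash\Sigma_0$ is connected, we can choose the arcs so that every $d(K)$ vanishes.

Finally, let $b$ be the curve $a_1$ of a block along $K$, and let $b'$ be a band sum of $b$ with $\partial_K$ inside $\Sigma(K)$. Then $b'$ is nonseparating, has degree $1$, and satisfies $w(b')=w(\partial_K)-1=w(z_K)$. The claim gives $b'\in\V$, which proves (2).
\end{proof}

\subsection{Lagrangian Spheres}

\begin{proposition}\label{page}
Let $(P_0,\omega_0)$ be the total space of an exact four-dimensional Lefschetz fibration over the disk. Suppose some map $S\to P_0$ satisfies $|\langle c_1(P_0),S\rangle|>11(e+4v)$. Then $\omega_0$ belongs to a smooth family of closed forms $\omega_\epsilon$ of class $-\epsilon c_1(P_0)$ with the following property. For every small $\epsilon>0$, $(P_0,\omega_\epsilon)$ is a domain in a compact symplectic manifold $P$ such that
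\begin{enumerate}
\item $P$ is obtained from $P_0$ by attaching handles of index at most $2$;
\item near its boundary, $P$ is a flat bundle of closed symplectic surfaces over an annulus, and its form is the sum of the fiber form and an area form of the base;
\item there are Lagrangian spheres $L_j\subset P$ such that the inclusion of $P_0$ into $P$ with $3$-cells attached along the $L_j$ is a simple homotopy equivalence.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Sigma_0$ be the fiber and $c_i$ the vanishing cycles, which are exact and hence homologically nontrivial. Moving a vanishing cycle by an isotopy changes the symplectic class by the area swept out times the dual of the corresponding handle. These duals span $H^2(P_0;\R)$, so small motions of the $c_i$ give the family $\omega_\epsilon$.

Fix $\epsilon$. Orient $S$ so that $w(S)>0$, and apply Theorem \ref{curves} with genus $g\geq 2$ so large that $\epsilon(2g-2)$ exceeds the area of $\Sigma_0$. Extend the area form to $B$ with total area $\epsilon(2g-2)$. Extend the fibration trivially to have fiber $B$, and append a piece for each new curve of $\mathcal C$. We will append further pieces to obtain $P$, so (1) and (2) will hold.

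We first arrange that the class $\kappa=[\omega]+\epsilon c_1$ vanishes, in the manner of the balanced curves of \cite{seidel2}. It vanishes on the fiber, so it is a linear function on the space of relations among the curves of $\mathcal C$ in $H_1(B;\R)$. Since $B\backslash\Sigma_0$ is connected, a relation involving only the $c_i$ already holds in $\Sigma_0$, and $\kappa$ vanishes on it. So $\kappa$ is a combination of the duals of the new handles. A nonseparating curve can be moved so as to sweep out any area, so we can make $\kappa=0$ by moving the new curves.

Next, any curve of $\V$ can be added to the list of vanishing cycles, together with a matching sphere for each added handle. To add a second copy of a listed curve, append it and match it with the first. To add $\tau_x^{\pm1}(y)$, where $x$ and $y$ are listed, append copies of $x$ and $y$ in the appropriate order. The path to the copy of $y$ that passes on the other side of the copy of $x$ has vanishing cycle $\tau_x^{\pm1}(y)$; append this curve and match it with that path. In both cases the sphere is homotopic to the union of the newest $2$-cell and a disk in the union of $\Sigma$ and the earlier $2$-cells. So the new $2$-cell and a $3$-cell along the sphere form an elementary expansion. Both $[\omega]$ and $c_1$ vanish on Lagrangian spheres, so $\kappa$ remains zero.

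In this way add the two curves $b,b'$ belonging to each component of $\partial\Sigma$. They are isotopic in $B$. Their thimbles and the trace of the isotopy form a sphere, which up to homotopy runs once over the corresponding disk of $B\backslash\Sigma$ and misses the other disks. It has $c_1=0$, since it would become a matching sphere if $b'$ were moved onto $b$. Because $\kappa=0$, it also has area zero. So the isotopy sweeps out no area, and $b'=h(b)$ for a Hamiltonian diffeomorphism $h$.

Append a copy of $b$, with its matching sphere, and next to it a piece with holonomy $h^{\pm1}$. The path to this copy that passes on the other side of the new piece has vanishing cycle $b'$. Matching it with $b'$ gives a Lagrangian sphere whose $3$-cell cancels the disk of $B\backslash\Sigma$. After all of these cancellations, what remains is the complex of Theorem \ref{curves}(1). This proves (3).
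\end{proof}

\section{Symplectic $b^k$-Forms on Six-Manifolds}

\begin{theorem}\label{main}
Let $M$ be a closed connected oriented six-manifold with $b_2(M)>0$, and let $k\geq3$ be odd. The following are equivalent.
\begin{enumerate}
\item $M$ is almost complex.
\item $M$ has a twisted $b^k$ structure, with $Z$ nonempty and connected, that carries a symplectic $b^k$-form.
\item $M$ has a symplectic form on some hypersurface algebroid of order $k$.
\item $M$ has a Poisson structure that is given by Equation \ref{normalform} near every point where it is degenerate.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (3). The Poisson structure dual to a form as in (3) has rank $4$ along $Z$, and its third power vanishes there to order exactly $k$. Weinstein's splitting theorem then gives (4).

Assume (4). As $k$ is odd, the sign of $\Pi^3$ coorients $Z$, so there is a vector field $\nu$ transverse to $Z$. Let $\partial_0$ span the second summand of $TM\oplus\R$. Then
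\[
(\Pi+\nu\wedge\partial_0)^3=\Pi^3+3\,\Pi^2\wedge\nu\wedge\partial_0
\]
vanishes nowhere, so $TM\oplus\R$ is the sum of a symplectic bundle and a trivial line. Hence $w_2(M)$ has an integral lift. On a closed oriented six-manifold, every such lift is the first Chern class of an almost complex structure \cite{wall}. This proves (1).

Assume (1). Choose a closed connected oriented triangulated surface $S\to M$ representing a class of infinite order. Changing the lift of $w_2$ by a large even class, we may assume that
\[
|\langle c_1(M),S\rangle|>11(e+4v).
\]
Only now do we apply Proposition \ref{sixbook}. Since $P_0\to M$ is $2$-connected, the map from $S$ is homotopic to a map into $P_0$, and Proposition \ref{page} applies.

A neighborhood of $P_0\cup(\partial P_0\times D^3)$ in $M$ retracts onto the page, and the class of $\omega_\epsilon-\omega_0$ is the restriction of $-\epsilon c_1(M)$. So the pullbacks of the forms $\omega_\epsilon-\omega_0$ to this neighborhood extend to closed forms on $M$ that tend to $0$ with $\epsilon$. Adding them to the forms of $X_\pm$ gives, for small $\epsilon>0$, a folded book with page $(P_0,\omega_\epsilon)$ and closure $M$.

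Enlarge the page to $P$, and append a piece for each sphere $L_j$. This attaches to both $X_\pm$ a six-dimensional cobordism $C$ from their common boundary $Y$ to a manifold $Y'$. By Proposition \ref{page}(3), $Y\to C$ is a simple homotopy equivalence. The handles of $C$ have index at most $3$, so $Y'\to C$ is an isomorphism on fundamental groups. By duality and the $s$-cobordism theorem, $C\cong Y\times I$ relative to $Y$. So the closure of the new book is still $M$:
\begin{equation}\label{decomposition}
M\cong(X_+\cup_ZX_-)\cup(\partial P\times D^3).
\end{equation}

Near its boundary, $P$ is a flat bundle with fiber $(B,\omega_B)$ and some holonomy $\psi$. Take $W_\pm$ from Proposition \ref{model}, rescaled so that its disk $D$ has the same area as that of the book. Over $W_+\cup_VW_-\cong S^1\times D^3$, form the flat $B$-bundle with holonomy $\psi$. Its total space is diffeomorphic to $\partial P\times D^3$ relative to the boundary. The parts $\widetilde W_\pm$ over $W_\pm$ are symplectic for the sum of $\omega_B$ and the form of the base, and they glue symplectically to $X_\pm$ along $\partial P\times D$.

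By Equation \ref{decomposition}, $M$ is the union of the symplectic manifolds $X_\pm\cup\widetilde W_\pm$ along the connected hypersurface $Z\cup\widetilde V$, where $\widetilde V$ is the part over $V$. The pair $(dt,\beta)$ on $Z$ and the pair $(\alpha,\beta+\omega_B)$ on $\widetilde V$ fit together to form a twisted cosymplectic structure. It is positive for both boundary orientations along $Z$, and hence everywhere. Proposition \ref{gluing} gives (2).
\end{proof}

\begin{example}
The theorem applies to every closed symplectic six-manifold, to $\Sigma\times N$ for every closed oriented surface $\Sigma$ and four-manifold $N$, and to $M\#\mathbb{CP}^3$ for every closed almost complex $M$. It also applies to all connected sums of $S^2\times S^4$ with copies of $S^2\times S^4$, $S^3\times S^3$ and $S^1\times S^5$. On these last manifolds every class of degree two has square zero, so they are neither symplectic nor log symplectic.
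\end{example}

\begin{remark}
The fibers $B$ are closed symplectic surfaces with $\langle c_1(M),B\rangle=2-2g$. The construction therefore cannot work when $b_2(M)=0$. We do not know whether that hypothesis is necessary.
\end{remark}

\section{Proofs of the Technical Lemmas}\label{technical}

\subsection{Proof of Lemma \ref{sphere}}
\begin{proof}
We adapt the argument of \cite{baykur}. Embed the Weinstein domain $X_0=DT^*T^2\cong T^2\times D^2$ in $S^4$, and write $S^4=H_1\cup L\cup\overline{H_2}$. Here $H_1$ is $X_0$ with $1$-handles attached, $L$ consists of $2$-handles, and $H_2$ is a $1$-handlebody. Both $H_i$ are Weinstein, and their spin$^c$ structures are restrictions of the one on $S^4$.

To {\it overtwist} a contact boundary, attach a Weinstein $1$-handle and then the trace of contact $(+1)$-surgery on the standard Legendrian $S^1\times\{pt\}$ in the new summand $S^1\times S^2$. Smoothly this adds a collar. It replaces $\xi$ by its connected sum with the overtwisted sphere supported by the negative Hopf band. This sum generates the transitive $\Z$-action on homotopy classes of plane fields with a given spin$^c$ structure \cite{gg}.

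Overtwist $\partial H_1$ away from the attaching link of $L$. By stabilizing, and by summing with boundaries of overtwisted disks, we can give a Legendrian representative of the link any contact framings and any rotation numbers of the correct parity. So $L$ becomes a Weinstein cobordism inducing the spin$^c$ structure of $S^4$. Now overtwist both the top of $L$ and $\partial H_2$, a positive number of times each, until the plane fields are homotopic. The contact structures are then isotopic \cite{el89}.

Attach all the new $1$-handles first, calling the results $H_i'$. Contact $(+1)$- and $(-1)$-surgery are inverse to each other \cite{dg}, so the region between $H_1'$ and $H_2'$ is the trace of contact $(\pm1)$-surgery on a Legendrian link in $\partial H_1'$. Let $Y$ be the level reached by doing only the $(-1)$-surgeries. It is obtained by Legendrian surgery from both $\partial H_1'$ and $\partial H_2'$, so it defines a Weinstein splitting of $S^4$.

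The side $X_+$ is obtained from $X_0$ by attaching handles of index at most $2$, so $H_2(X_0)\cong\Z$ injects into $H_2(X_+)$. By the Mayer--Vietoris sequence, $b_1(Y)=b_2(Y)\geq b_2(X_+)>0$.
\end{proof}

\subsection{Proof of Lemma \ref{surface}}
\begin{proof}
{\it A complex of arcs.} Define a $2$-complex $\mathcal X'$ as follows. Its vertices are the points of $\partial\Sigma_0$. Its edges are the isotopy classes, relative to endpoints, of embedded arcs in $\Sigma_0$ joining two distinct vertices. It has a triangle for each embedded tripod with ends on $\partial\Sigma_0$. We claim that the natural map $\mathcal X'\to\Sigma_0$ is an isomorphism on $\pi_1$.

Tripods near the boundary show that each path in $\partial\Sigma_0$ determines an edge path up to homotopy, and that sliding the endpoint of an arc multiplies the arc by such a path. Fix disjoint arcs $d_j$ that cut $\Sigma_0$ into a polygon. If an arc crosses $d_j$, then join the crossing nearest to an end of $d_j$ to that end. The resulting tripod expresses the arc as a product of two arcs with fewer crossings. An arc with no crossings is a product of sides of the polygon. So the $d_j$ and the boundary paths generate the fundamental groupoid of $\mathcal X'$. The only relation among them in $\Sigma_0$ is the boundary of the polygon, and triangulating the polygon shows that it holds in $\mathcal X'$. This proves the claim.

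For each $i$, choose an arc $a$ meeting $c_i$ once, and attach a bigon between $a$ and $\tau_{c_i}a$. Call the result $\mathcal X$. The boundary of this bigon is conjugate to $c_i^{\pm1}$, so there is a map $E\to\mathcal X$ taking the $i^{\textrm{th}}$ cell to the $i^{\textrm{th}}$ bigon, suitably oriented, plus a sum of triangles. The image of $S$ lies in a finite connected subcomplex $X$. Enlarge $X$ so that it contains a triangulation of $\Sigma_0$ using all of the vertices of $X$. For example, cone the polygon from a boundary point that is not an end of any $d_j$.

{\it A diagram containing $X$.} For each vertex of $X$, add a vertex joined to the corresponding point of $\partial\Sigma_0$ by an edge, which we call a {\it tether}. For each edge $a$ of $X$, add a path of three edges between the corresponding vertices. Its relator consists of this path, two tethers, and the arc $a$. The new paths form a copy of the $1$-skeleton of $X$.

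The boundary of each triangle of $X$ is good, by two applications of the sum rule along its tripod, and its $2$-chain involves no $c_i$. The boundary of the $i^{\textrm{th}}$ bigon is good because it is the sum of the twisted relator of $a$ and the reversed relator of $\tau_{c_i}a$. Its $2$-chain is $c_i$ modulo relators.

Cone off each of these boundaries with a new vertex, taking all of the new triangles but one as relators. The last one is good by the sum rule. The diagram now contains the $1$-skeleton of a simplicial triangulation of $X$ in which every triangle has good boundary.

{\it Embedding $S$.} Approximate $S\to X$ by a simplicial map from a subdivision $S'$. Its simplicial mapping cylinder contains $S'$ and collapses to $X$ \cite{whitehead}. Follow this collapse backwards. An expansion of dimension one or two is a move on the diagram. An expansion of dimension three adds a triangle whose boundary is good, by the sum rule applied to the other three faces of the tetrahedron.

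So every triangle of $S'$ has good boundary, and their $2$-chains sum to $[S]$. Each triangle of $S$ is a triangulated disk in $S'$. Adding its triangles one at a time, along one or two edges, shows that its boundary is good as well. Nothing so far depends on $m$.

{\it Sheets.} We now cover the diagram by closed oriented surfaces with good faces, called {\it sheets}, so that each edge lies in exactly one sheet.
\begin{itemize}
\item The first sheet consists of $\Sigma_0$, the relators of the boundary arcs between consecutive tethers, and the copy in $X$ of the triangulation of $\Sigma_0$. It is the double of $\Sigma_0$, and its $2$-chains involve no $c_i$.
\item For each edge so far that is not in the first sheet, add a parallel edge, with the resulting bigon as its relator. This bigon and its reverse are the two faces of a sphere.
\item Do the following $m$ times. For each edge of $S$, add a new edge parallel to the corresponding path in $S'$, with their union as its relator. By the sum rule, these $e$ edges are the $1$-skeleton of a copy of $S$ with good faces.
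\end{itemize}
The $2$-chains of all the faces sum to $m[S]$. The union of the sheets is a surface except at the vertices shared by several sheets, where the link is a union of circles.

{\it Resolving the vertices.} Let $x$ be such a vertex, and let $K,K'$ be faces belonging to different circles of its link. Add a vertex $u$ joined to $x$ by two parallel edges $\rho,\rho'$, whose bigon is a relator. Join $u$ by an edge to another vertex of $K$, and by an edge to another vertex of $K'$. The paths through $u$ divide $K$ into $K_L,K_R$ and divide $K'$ into $K'_L,K'_R$, where left and right are as seen from $x$. Take one half of each face as the relator of the corresponding edge.

Now attach $K_L$ and $K'_R$ along $\rho$, and attach $K_R$ and $K'_L$ along $\rho'$. All four faces are good by the sum rule. The link of $u$ is a single circle, two circles in the link of $x$ have merged, and the other links have the same number of components as before. The sum of the $2$-chains is unchanged, since it is a cycle and it changes only by relators.

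This operation adds four edges. It is needed $v$ times for each copy of $S$, and a further number of times independent of $m$. The result is the surface $B_0$. Finally, $B_0\backslash\Sigma_0$ is connected because the graph remains connected when its tethers are deleted.
\end{proof}

\end{document}
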